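# Deforming A∞-algebras through resolutions: a proof by one truncated fixed-point equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharapov and Skvortsov showed that a deformation of a resolution of an A∞-algebra induces an explicit deformation of the algebra itself. We give a short, self-contained proof. A single triangular recursion defines an automorphism of the tensor coalgebra, and conjugating by it produces the required deformation. The A∞ relations therefore need no verification. The same automorphism solves their master equations and identifies the result, to all orders, with the formula of homological perturbation theory. We also give a short proof of their classification of central cocycles for quantum polynomial superalgebras, and determine the whole centre.

## 1. Known results and what is new

The main result of [SS], which extends [SS0], is the transfer theorem developed in its §§3–5. It has three ingredients.

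- **§3.** Deformations of a resolution $V$ of $W$ have the same moduli as deformations of resolution degree zero, and the latter restrict to $W$. The proof uses a spectral sequence, the Goldman–Millson theorem [GM], and the existence of a quasi-inverse.
- **§4.** For a linear deformation $m+t\lambda$, a deformation of resolution degree zero is computed by "master equations". The proof solves one system of differential equations. It then derives a second system to show that three error terms vanish.
- **§5.** The perturbation lemma and the tensor trick [GL] give another formula, which is compared with the first at order $t$.

The paper ends with an application, [SS, Theorem 6.1], which classifies the central cocycles $\lambda$ for quantum polynomial superalgebras. We prove the transfer theorem as Theorem 1 and the classification as Theorem 2.

The shortest alternative routes I know are general proofs of homotopy transfer. (For their use in higher spin theory, see [LZ].)

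- Fukaya's fixed-point construction [Fu], in Getzler's concise version for $L_\infty$-algebras [Ge], allows curvature. It defines candidate operations on $W$ and a candidate morphism. It then needs two coupled identities to prove that they satisfy their relations.
- Petersen's version [P] of Kadeishvili's induction also tracks both relations. It is uncurved and gives no formula.
- Dotsenko, Shadrin and Vallette [DSV] obtain uncurved transfer from two gauge transformations, defined by fixed-point equations in a pre-Lie algebra.

These results transfer the whole structure to $W$. They do not give the deformation of resolution degree zero on all of $V$, which is the subject of [SS, §§3–4].

**What is new.** We impose the usual fixed-point equation on all of $V$, but *discard its terms of negative resolution degree*. The solution then lies in the gauge group of [SS]. One line of computation and one leading-term argument show that it conjugates the given deformation into resolution degree zero. No error terms arise, and we use no spectral sequence, Goldman–Millson theorem, perturbation lemma or transfer theorem.

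The proof also gives more than [SS]:

- an explicit, unique normalising transformation for every deformation, not only linear ones;
- exact equality of the constructions in [SS, §4] and [SS, §5];
- in the application, the centre itself rather than only its cohomology.

The idea of viewing transfer as a gauge action is from [DSV]. Gauge fixing by a contracting homotopy goes back to Kuranishi [Ku], and the leading-term argument is of the kind used by Fedosov [Fe]. The proof of Theorem 1(b) is the standard obstruction argument of [GM], written out in this case.

## 2. Setting and statement

### Resolutions

Let $k$ be a field of characteristic zero and $V$ a bigraded vector space. *Degree* means total degree. The second grading, the resolution degree, is nonnegative on $V$; we call it *weight*.

Let $TV=\bigoplus_{r\ge0}V^{\otimes r}$ be the tensor coalgebra, with projection $\mathrm{pr}:TV\to V$. A map $f:TV\to V$ extends uniquely to a coderivation $\hat f$ with $\mathrm{pr}\,\hat f=f$. Juxtaposition denotes composition. The Gerstenhaber bracket is
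$$[f,g]=f\hat g-(-1)^{|f||g|}g\hat f .$$
An *A∞-structure* is a map $f$ of degree 1 with $f\hat f=0$, equivalently $\hat f^2=0$. Components of all arities, including 0, are allowed.

A *resolution* is an A∞-structure $m=d+m'$ in which $m'$ has weight 0 and $d:V\to V$ is a differential of weight 1, exact in positive weights. Let $W$ be the kernel of $d$ in weight 0, with inclusion $i:W\to V$. As in [SS], split the complex $(V,d)$. This gives a projection $p:V\to W$ preserving both gradings and a map $h$ of degree and weight $-1$ such that
$$dh+hd=1-ip,\qquad pi=1,\qquad h^2=0,\quad ph=0,\quad hi=0. \tag{1}$$

Let $\mathcal L$ be the space of power series in $t$ whose coefficients are finite sums of bihomogeneous maps $TV\to V$ of weight $\ge0$. The number of weights may grow with the power of $t$. Write $\mathcal L^j$ for the part of degree $j$. For $f\in\mathcal L$, let $f^{(n)}$ be the coefficient of $t^n$, let $f_q$ be the component of weight $q$, and put $f_+=f-f_0$. Finally, set
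$$\mathcal N=\{f\in\mathcal L: f_+=0,\ [d,f]=0\}.$$

### Deformations

A *deformation* is an A∞-structure $D\in m+t\mathcal L^1$. Call it *normal* if $D-m$ has weight 0.

If $d+\nu$ is normal, its A∞ relation splits by weight into $[d,\nu]=0$ and $\nu\hat\nu=0$. Thus the normal deformations are exactly the $m+\mu$ with $\mu$ a Maurer–Cartan element of $t\mathcal N$. On $TW$, the values of $\nu$ are $d$-closed and have weight 0. So $\nu$ restricts to an A∞-structure $\nu_W$ on $W[[t]]$, which deforms $m'|_W$.

### The gauge group

Let $G=\exp(t\mathcal L^0)$, the exponentials being those of the associated coderivations. This is the group of automorphisms $F$ of the coalgebra $TV[[t]]$ with
$$\mathrm{pr}\,F=\mathrm{pr}+\varphi,\qquad \varphi\in t\mathcal L^0 .$$
Each such $\varphi$ determines one $F$, and we always pair these two letters. Concretely, for $g:TV\to V$, the map $gF$ is the sum of all ways of inserting $\varphi$ into some of the slots of $g$:
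$$gF=g+g\hat\varphi+(\text{terms with at least two copies of }\varphi). \tag{2}$$
This converges $t$-adically, even when $\varphi$ has a component of arity 0.

The group acts on $\mathcal L$ on the right by $X^F=\mathrm{pr}\,F^{-1}\hat XF$. Since this is conjugation of coderivations, it takes deformations to deformations. Call $F$ *gauge-fixed* if $h\varphi=0$ and $p\varphi=0$. By (1), this implies $hd\varphi=\varphi$.

### The theorem

**Theorem 1.** *Let $D=d+\delta$ be any deformation.*

**(a)** *The equation*
$$\boxed{\ \varphi=-h\,(\delta F)_+\ } \tag{3}$$
*has exactly one solution $F\in G$. It is the only gauge-fixed element for which $D^F$ is normal. Writing $D^F=d+\nu$, we have*
$$\hat\nu=F_0^{-1}\hat\delta_0F_0,\qquad \nu_W=p\,\delta F|_{TW}. \tag{4}$$

**(b)** *Inclusion induces a bijection*
$$\{\text{normal deformations}\}/\exp(t\mathcal N^0)\ \longrightarrow\ \{\text{deformations}\}/G .$$
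*Its inverse is induced by $D\mapsto D^F$.*

**(c)** *Let $D=m+t\lambda$, where $\lambda$ is independent of $t$ and $[m,\lambda]=[\lambda,\lambda]=0$. Put $N=t\,\frac{d}{dt}$. Consider the master equations*
$$[m+\mu,\Gamma]=t\Lambda-N\mu,\qquad N\Lambda=[\Gamma,\Lambda],\qquad \Lambda^{(0)}=\lambda \tag{5}$$
*for $\Gamma\in t\mathcal L^0$, $\Lambda\in\mathcal L^1$, and $\mu\in t\mathcal L^1$ of weight 0. For every solution, $m+\mu$ is a normal deformation equivalent to $D$. Exactly one solution satisfies $h\Gamma=0$ and $p\Gamma=0$. For that solution $m+\mu=D^F$, and*
$$\mu^{(1)}=\sum_{q\ge0}(-\partial'h)^q\lambda_q,\qquad \partial'=[m',-]. \tag{6}$$

**(d)** *Put $I=\bigoplus_r i^{\otimes r}$, $P=\bigoplus_r p^{\otimes r}$ and $H=\sum_{a,b\ge0}1^{\otimes a}\otimes h\otimes(ip)^{\otimes b}$. Then*
$$\hat\nu_W=P\hat\delta\,(1+H\hat\delta)^{-1}I .$$

Parts (a) and (b) give the result of [SS, §3], with $D\mapsto D^F$ as the transfer of Maurer–Cartan elements denoted there by $\beta$. Part (c) contains [SS, Lemmas 4.1 and 4.2]. Part (d) is the formula of [SS, §5], where $h$ has the opposite sign.

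## 3. Proof of Theorem 1

We use exactness of $d$ in the following form:
$$\text{if $y$ is bihomogeneous of positive weight and }[d,y]=0,\text{ then }y=[d,hy]. \tag{7}$$
Indeed, the values of $y$ have positive weight, so $py=0$. By (1),
$$y=dhy+hdy=dhy+(-1)^{|y|}hy\hat d=[d,hy].$$

### Proof of (a)

*Step 1: equation (3) is triangular.* We have $\delta\equiv m'\pmod t$ and $m'_+=0$, so the right side of (3) is divisible by $t$. By (2), the part of (3) of order $t^n$ and weight $q$ reads
$$\varphi^{(n)}_q=-h\,m'\,\hat\varphi^{(n)}_{q+1}+c^{(n)}_q .$$
Here $c^{(n)}$ has finitely many weights and is determined by $\delta$ and $\varphi^{(1)},\dots,\varphi^{(n-1)}$. Recursion upwards in $n$ and downwards in $q$ gives exactly one solution in $t\mathcal L^0$. It is gauge-fixed because $h^2=0$ and $ph=0$.

*Step 2: what (3) says.* Let $F$ be any gauge-fixed element and write $D^F=d+\nu$, so that
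$$(\hat d+\hat\delta)F=F(\hat d+\hat\nu). \tag{8}$$
Apply $h\,\mathrm{pr}$. Since $hd\varphi=\varphi$ and $h\varphi=0$, we obtain $hd+\varphi+h\delta F=hd+h\nu$. The part of weight $\ge0$ gives
$$\varphi+h(\delta F)_+=h\nu_+ .$$
Thus a gauge-fixed $F$ satisfies (3) if and only if $h\nu_+=0$.

*Step 3: $h\nu_+=0$ forces $\nu_+=0$.* Suppose not. Take the least $n$ with $\nu^{(n)}_+\ne0$; then $n\ge1$. Let $y\neq0$ be the component of $\nu^{(n)}$ of highest weight $q>0$. Being a conjugate of $D$, the map $d+\nu$ satisfies
$$[d,\nu]+\nu\hat\nu=0 .$$
The coefficient of $t^n$ in $\nu\hat\nu$ has weights at most $q$. So the part of order $t^n$ and weight $q+1$ of this equation is $[d,y]=0$. By (7), $y=[d,hy]=0$, a contradiction.

This proves existence and uniqueness. The first formula in (4) is the weight 0 part of (8). Applying $p\,\mathrm{pr}$ to (8) gives $p\delta F=p\nu$, and hence the second. ∎

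The deformation of $W$ has now been constructed. The remaining parts identify it with the other descriptions in [SS].

### Proof of (b)

By (a), every $G$-orbit contains a normal deformation. It remains to show that normal deformations $M$ and $M'=M^A$, with $A\in G$, are equivalent under $\exp(t\mathcal N^0)$.

Suppose $A\equiv1+t^n\hat a\pmod{t^{n+1}}$ with $n\ge1$. Then $M'-M\equiv t^n[m,a]$, so $[m,a]$ has weight 0. Hence the highest component $a_q$ of $a$ satisfies $[d,a_q]=0$.

If $q>0$, put $b=[M,ha_q]$ and replace $A$ by $e^{-t^n\hat b}A$. This does not change $M^A$, because $[M,b]=0$. By (7), it replaces $a$ by $a-a_q-[m',ha_q]$, whose weights are less than $q$. After finitely many such steps, $a\in\mathcal N^0$.

Now act on $M'$ by $e^{-t^n\hat a}$ and replace $A$ by $Ae^{-t^n\hat a}$. The new $M'$ is normal, and $A\equiv1\pmod{t^{n+1}}$. Repeat for $n=1,2,\dots$. The product of the factors $e^{-t^n\hat a}$ converges in $\exp(t\mathcal N^0)$ and carries the original $M'$ to $M$. ∎

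### Proof of (c)

For $F\in G$, define the coderivation $\hat\Gamma=-F^{-1}N(F)$. Projecting $N(F)=-F\hat\Gamma$ to $V$ gives
$$N\varphi=-\Gamma-\varphi\hat\Gamma . \tag{9}$$
Order by order in $t$, this determines each of $\varphi$ and $\Gamma$ from the other. So $F\mapsto\Gamma$ is a bijection $G\to t\mathcal L^0$. Composing (9) with $h$ and with $p$ shows, again order by order, that $F$ is gauge-fixed exactly when $h\Gamma=0$ and $p\Gamma=0$.

For $X\in\mathcal L$, the product rule gives
$$N(F\hat XF^{-1})=F\big(N\hat X+[\hat X,\hat\Gamma]\big)F^{-1}.$$
Take $X=\Lambda$. The last two equations of (5) say that $F\hat\Lambda F^{-1}=\hat\lambda$, that is, $\Lambda=\lambda^F$. Now take $X=m+\mu$. The first equation of (5) becomes $N(F\hat XF^{-1})=t\hat\lambda$, that is, $m+\mu=(m+t\lambda)^F$.

Thus solutions of (5) correspond bijectively to the elements $F\in G$ for which $D^F$ is normal. All assertions except (6) now follow from (a).

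For (6), put $\psi=\varphi^{(1)}$. Since $h\psi=0$, we have $hm'\hat\psi=h\partial'\psi$. So (3) at order $t$ reads $\psi_q=-h(\lambda_{q+1}+\partial'\psi_{q+1})$. Substituting this repeatedly into $\mu^{(1)}=\lambda_0+\partial'\psi_0$ gives (6). ∎

### Proof of (d)

Put $J=FI$. By (8), $\hat DJ=J\hat\nu_W$. Since $F$ is gauge-fixed, $PJ=1$ and $J$ takes values in $T(\ker h)[[t]]$. Hence $HJ=0$, and also $H\hat DJ=HJ\hat\nu_W=0$.

Telescoping (1) gives $1=IP+\hat dH+H\hat d$. Composing with $J$, we get
$$J=I+H\hat dJ=I-H\hat\delta J .$$
The operator $1+H\hat\delta$ is invertible, because modulo $t$ the operator $H\hat\delta$ lowers weight and so is locally nilpotent. Finally, $P\hat d=0$ gives
$$\hat\nu_W=P\hat DJ=P\hat\delta(1+H\hat\delta)^{-1}I.\qquad∎$$

### Two remarks

Part (a) involves no division. If $G$ is defined through (2), it holds over any commutative ring, given a contraction (1).

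To see what the truncation does, take the case of [SS0]. There $V$ is a shifted differential graded algebra with product $m'$, and $\lambda$ is a central cocycle of weight 2. For degree reasons, $\mathrm{pr}\,F$ consists of an element $\omega$ and a linear map $f$. Equations (3) and (4) become
$$\omega=-h\big(t\lambda+m'(\omega,\omega)\big),\qquad f(v)=v-h\big(m'(\omega,fv)+m'(fv,\omega)\big),$$
$$\nu(u,v)=f^{-1}m'(fu,fv).$$
These are recursions of Fedosov's type. The one term removed by the truncation is $m'(fu,fv)$, and it supplies the new product.

## 4. Central cocycles for quantum polynomial superalgebras

The notation in this section is independent of the previous ones.

Fix nonzero scalars $q_{aj}$ for $1\le a\le s$ and $1\le j\le n$. The resolution $\mathcal B$ of [SS, §6.3] has generators $x_j,p_j,\theta_a,\pi_a$, $\xi_j=dp_j$ and $\eta_a=d\pi_a$. The differential $d$ is an odd derivation that kills $x_j,\theta_a,\xi_j,\eta_a$. We record the degrees and introduce a *charge* $c$:

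| | $x_j$ | $p_j$ | $\xi_j$ | $\theta_a$ | $\pi_a$ | $\eta_a$ |
|---|---|---|---|---|---|---|
| degree | 0 | 0 | 1 | 1 | −1 | 0 |
| charge | −1 | 1 | 1 | −1 | 1 | 1 |

The relations of [SS] describe a twisted tensor product of the factors
$$B_j=\frac{k\langle x_j,p_j\rangle}{(p_jx_j-x_jp_j-1)}\otimes\Lambda[\xi_j],\qquad
C_a=\frac{k\langle\theta_a,\pi_a\rangle}{(\theta_a^2,\ \pi_a^2,\ \theta_a\pi_a+\pi_a\theta_a-1)}\otimes k[\eta_a].$$
Homogeneous elements $u,v$ of different factors satisfy
$$uv=(-1)^{|u||v|}\,\varepsilon^{\,c(u)c(v)}\,vu,\qquad
\varepsilon=\begin{cases}1,&u\in B_j,\ v\in B_{j'},\\ q_{aj},&u\in C_a,\ v\in B_j,\\ -1,&u\in C_a,\ v\in C_b.\end{cases} \tag{10}$$
This is a twist by a bicharacter, so products of the usual basis monomials of the factors form a basis. We write $x_j$ to the left of $p_j$. The algebra $\mathcal B$ is the completion consisting of power series in the $p_j$ with coefficients polynomial in the other generators.

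Our sign in $p_jx_j-x_jp_j=1$ is that of the product in [SS, §6.2] and matches the cocycles printed in [SS]. The list of relations in [SS, §6.3] has the opposite sign. The substitution $x_j\mapsto-x_j$ exchanges the two conventions.

For $\ell\in\mathbb N^s$ and $S\subset\{1,\dots,n\}$, let $\eta^\ell$ and $\xi_S$ be the corresponding ordered monomials. Put
$$Q_j=\prod_aq_{aj}^{\ell_a},\qquad E_\ell=\prod_j\sum_{r\ge0}\frac{(Q_j-1)^r}{r!}\,x_j^rp_j^r,\qquad \chi_a=(-1)^{\sum_{b\ne a}\ell_b}\prod_{j\in S}q_{aj}.$$

**Theorem 2.** *The differential vanishes on the graded centre $Z$ of $\mathcal B$, so $H(Z,d)=Z$. A basis of $Z$ consists of the elements $E_\ell\,\xi_S\,\eta^\ell$ such that*

1. *$S$ contains every $j$ with $Q_j\ne1$;*
2. *$\chi_a=1$ for every $a$.*

Theorem 6.1 of [SS] states that these elements generate $H(Z,d)$. Its proof imposes closedness and centrality separately. We observe that $d$ is inner, so neither closedness nor nontriviality needs checking.

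*Proof.* Write $\mathrm{ad}$ for the graded commutator. By (10), an element of charge zero in one factor graded-commutes with all other factors. Hence $\mathrm{ad}(\eta_a\theta_a)$ sends $\pi_a$ to $\eta_a$ and kills the other generators. Likewise, $\mathrm{ad}(-\xi_jx_j)$ sends $p_j$ to $\xi_j$ and kills the others. Therefore
$$d=\mathrm{ad}\Big(\sum_a\eta_a\theta_a-\sum_j\xi_jx_j\Big),$$
and $d$ vanishes on $Z$.

Let $z\in Z$. The operator $\mathrm{ad}(\eta_a\theta_a)$ replaces $\pi_a$ by $\pm\eta_a$ in each monomial containing $\pi_a$, and kills the other monomials. The resulting monomials are distinct, so $z$ contains no $\pi_a$. On monomials without $\pi$'s, the operator $\mathrm{ad}(\theta_a\pi_a)$ multiplies by the exponent of $\theta_a$. So $z$ contains no $\theta_a$ either.

The relations are homogeneous in each $\xi_j$ and each $\eta_a$. It therefore suffices to decide when $z=g(x,p)\,\xi_S\,\eta^\ell\ne0$ is central. We test it against the generators using (10).

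- Commutation with $p_j$ and $x_j$ means $p_jg=Q_jgp_j$ and $gx_j=Q_jx_jg$. In terms of the ordered symbol of $g$, these equations are
$$\frac{\partial g}{\partial x_j}=(Q_j-1)p_jg,\qquad \frac{\partial g}{\partial p_j}=(Q_j-1)x_jg .$$
They hold for all $j$ exactly when $g$ is a scalar multiple of $E_\ell$.
- Graded commutation with $\xi_j$ means $(Q_j-1)\xi_j\xi_S=0$. This is condition 1.
- Let $u$ be $\theta_a$, $\pi_a$ or $\eta_a$. Since $E_\ell$ has charge zero in each factor, $uz=(-1)^{|u||z|}\chi_a^{\,c(u)}zu$. As $zu\ne0$ and $c(u)=\pm1$, graded commutation with $u$ means $\chi_a=1$. This is condition 2.

The listed elements are linearly independent, since they have distinct pairs $(S,\ell)$. Each $E_\ell$ has constant term 1, and the coefficient of $p^0$ in an element of $\mathcal B$ is a polynomial. So only finitely many pairs occur in any element of $Z$. ∎

## References

- [DSV] V. Dotsenko, S. Shadrin, B. Vallette, *Pre-Lie deformation theory*, arXiv:1502.03280.
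- [Fe] B. Fedosov, *A simple geometrical construction of deformation quantization*, J. Differential Geom. 40 (1994), 213–238.
- [Fu] K. Fukaya, *Deformation theory, homological algebra and mirror symmetry*, in: Geometry and Physics of Branes (Como, 2001), IOP, 2003, 121–209.
- [Ge] E. Getzler, *Maurer–Cartan elements and homotopical perturbation theory*, arXiv:1802.06736.
- [GL] V. K. A. M. Gugenheim, L. A. Lambe, *Perturbation theory in differential homological algebra I*, Illinois J. Math. 33 (1989), 566–582.
- [GM] W. M. Goldman, J. J. Millson, *The deformation theory of representations of fundamental groups of compact Kähler manifolds*, Publ. Math. IHÉS 67 (1988), 43–96.
- [Ku] M. Kuranishi, *On the locally complete families of complex analytic structures*, Ann. of Math. 75 (1962), 536–577.
- [LZ] S. Li, K. Zeng, *Homotopy algebras in higher spin theory*, arXiv:1807.06037.
- [P] D. Petersen, *A closer look at Kadeishvili's theorem*, arXiv:1905.10877.
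- [SS] A. A. Sharapov, E. D. Skvortsov, *On deformations of A∞-algebras*, arXiv:1809.03386.
- [SS0] A. A. Sharapov, E. D. Skvortsov, *A simple construction of associative deformations*, arXiv:1803.10957.
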